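# Absence of deep cycles for lattice triangulations of thin rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the edge-flip dynamics on lattice triangulations of an $n\times m$ rectangle, $m\le n$, where a triangulation of total edge length $|\sigma|$ has weight $\lambda^{|\sigma|}$. Caputo, Martinelli, Sinclair and Stauffer conjectured that for every $\lambda>1$ the mixing time is $\exp(\Omega(mn(m+n)))$. We disprove this conjecture: for every $\lambda>1$, the mixing time and the expected tunneling times are $\exp(o(mn(m+n)))$ whenever $m\to\infty$ and $m/n\to0$. The proof is an analysis of the energy landscape. We decompose an arbitrary triangulation into thin stripes and show, using equidistribution of horocycles, that the best filling of a stripe depends asymptotically only on its dimensions. An energy reduction algorithm then flattens the stripes one at a time.

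## 1 Introduction

A *lattice triangulation* of a rectangle is a triangulation whose vertices are all the integer points of that rectangle. These objects have been studied in enumerative and computational geometry [1, 5, 8]. Caputo, Martinelli, Sinclair and Stauffer [2] introduced the measure that gives a triangulation $\sigma$ the weight $\lambda^{|\sigma|}$, where $|\sigma|$ is the total $\ell_1$ length of its edges. This can be viewed as a hard-core system in which the particles are segments that may not cross.

The natural dynamics flips one edge at a time. For small $\lambda$ its mixing time on the $n\times m$ rectangle is of order $mn(m+n)$ [2], and for fixed $m$ the same order holds for all $\lambda<1$ [3, 14].

This paper concerns the regime $\lambda>1$, in which long edges align over macroscopic regions. Conjecture 1.1(b) of [2] predicts that the mixing time is exponential in the maximum total edge length, that is,
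$$T_{\rm mix}=\exp\big(\Omega(mn(m+n))\big). \tag{1}$$
The same paper proves the lower bounds $\exp(\Omega(m+n))$ in general and $\exp(\Omega(n^2/m))$ for $n>m^2$. The latter confirms (1) for fixed $m$. To our knowledge, no upper bound better than the immediate $\exp(O(mn(m+n)))$ was available.

We show that (1) fails for every $\lambda>1$ and every sequence of rectangles with $m\to\infty$ and $m/n\to0$.

There are only $e^{O(mn)}$ triangulations, while energies are of order $mn^2$. The system therefore behaves like a low-temperature Markov chain even at fixed $\lambda$, and its mixing time is governed by energy barriers [7, 11]. Our strategy is the one used by Zocca [15] for the hard-core model on triangular grids, following work with Nardi and Borst on square grids [13]. There the energy is accounted for stripe by stripe. An *energy reduction algorithm* clears one stripe and then converts the configuration row by row at almost no further cost, which shows that the landscape has no unexpectedly deep cycles.

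Two difficulties arise for triangulations. First, a row may cross a positive fraction of the triangles, so the stripes have to be adapted to the configuration. Second, we do not know the optimal way to fill a stripe. We overcome the first with a decomposition lemma that works at any prescribed scale. For the second, we show that the optimal value, although unknown, scales exactly under vertical compression. The use of horocycles to study lattice points in thin wedges goes back to Elkies and McMullen [4]; see also [12].

## 2 Model description and main results

Let $n\ge m\ge1$ and let $\Omega$ be the set of lattice triangulations of $[0,n]\times[0,m]$. Each $\sigma\in\Omega$ has $E=3mn+m+n$ edges and $2mn$ triangles, all of area $1/2$. Fix $\lambda>1$ and set
$$H(\sigma):=-|\sigma|,\qquad \pi(\sigma):=\frac{\lambda^{-H(\sigma)}}{Z}.$$
The minimizers of $H$ are called *stable configurations*.

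At each step the dynamics selects an edge uniformly at random. If its two triangles form a parallelogram, the edge is replaced by the other diagonal with probability $\pi(\sigma')/(\pi(\sigma)+\pi(\sigma'))$, where $\sigma'$ is the resulting triangulation. Otherwise nothing happens. This chain is reversible with respect to $\pi$. We denote by $T_{\rm mix}$ its total variation mixing time at precision $1/4$, and by $\tau^\sigma_\eta$ the first hitting time of $\eta$ starting from $\sigma$.

**Theorem 2.1 (Mixing and tunneling times).** *For every $\lambda>1$ and $\varepsilon>0$ there is $m_0$ such that, for all $n\ge m\ge m_0$:*

*(i) $T_{\rm mix}\le\lambda^{2m^2n+\varepsilon mn^2}$;*

*(ii) $\mathbb E\,\tau^\sigma_\eta\le\lambda^{2m^2n+\varepsilon mn^2}$ for every $\sigma\in\Omega$ and every stable configuration $\eta$.*

**Corollary 2.2 (Failure of the conjectured bound).** *Fix $\lambda>1$ and a sequence of rectangles with $m/n\to0$. If $m\to\infty$, then $\log T_{\rm mix}=o(mn(m+n))$. Moreover, (1) holds along the sequence if and only if $m$ is bounded.*

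Our proof gives no rate for the $o(\cdot)$ term, and we do not determine the true order of $\log T_{\rm mix}$. We make no claim about (1) when $m$ and $n$ are comparable.

Section 3 contains the analysis of the energy landscape, and Section 4 deduces the two results above.

## 3 Energy landscape analysis

The *height* of a path of flips is the maximum of $H$ along it. The *communication height* $\Phi(\sigma,\sigma')$ is the minimum height of a path from $\sigma$ to $\sigma'$. The depth of the deepest cycle is
$$\Gamma:=\max_{\sigma,\sigma'\in\Omega}\big[\Phi(\sigma,\sigma')-\max\{H(\sigma),H(\sigma')\}\big].$$

**Theorem 3.1 (Structural properties of the energy landscape).** *There is a constant $\kappa\in[1,2]$ with the following property. For every $\varepsilon>0$ there is $m_0$ such that, for all $n\ge m\ge m_0$:*

*(i) $(\kappa-\varepsilon)mn^2\le\max_\sigma|\sigma|\le(\kappa+\varepsilon)mn^2+2m^2n$;*

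*(ii) there is $\sigma_{\rm ref}\in\Omega$ such that $\Phi(\sigma,\sigma_{\rm ref})-H(\sigma)\le2m^2n+\varepsilon mn^2$ for all $\sigma\in\Omega$;*

*(iii) $\Gamma\le2m^2n+\varepsilon mn^2$.*

In thin rectangles, all cycles are thus shallow compared with the range of the energy. Subsection 3.1 assigns a value to each stripe, Subsection 3.2 decomposes triangulations into stripes, and Subsection 3.3 constructs the path to $\sigma_{\rm ref}$.

We rescale the rectangle to $\mathbb U=[0,1]^2$, so that the integer lattice becomes $\Lambda_{m,n}=\frac1n\mathbb Z\times\frac1m\mathbb Z$. *Width* always means horizontal extent, and $|K|$ is the area of a region $K$.

Let $L$ be a translate of a lattice of covolume $c$. An *$L$-packing* is a finite family $\mathcal P$ of closed triangles of area $c/2$, with vertices in $L$ and disjoint interiors. Its *value* is
$$X(\mathcal P):=c\sum_{T\in\mathcal P}{\rm width}(T).$$
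If $\mathcal P$ lies in a region $K$ of width $D$, then
$$X(\mathcal P)\le2D|K|. \tag{2}$$
Unless another lattice is specified, packings are $\Lambda_{m,n}$-packings.

Before rescaling, the $\ell_1$ perimeter of a triangle is twice the sum of its horizontal and vertical extents. Hence $|\sigma|$ is $m+n$ plus the sum of these extents over all triangles. The vertical extents are at most $m$, so
$$0\le|\sigma|-(m+n)-mn^2X(\sigma)\le2m^2n. \tag{3}$$
It therefore suffices to study $X$.

### 3.1 Optimal fillings of stripes

A *stripe* is an open trapezoid with two vertical sides. Its *dimensions* $(D,a,b)$ are its width and the lengths $a,b>0$ of these sides. Let $V(Q,L)$ be the maximum value of an $L$-packing contained in $Q$. For an affine map $A(x,y)=(\alpha x+x_0,\ \varphi x+ty+y_0)$ with $\alpha,t>0$, we have
$$V(AQ,AL)=\alpha^2t\,V(Q,L). \tag{4}$$

Let $\mathcal L={\rm SL}_2(\mathbb R)/{\rm SL}_2(\mathbb Z)$ be the space of lattices of covolume one. Its invariant probability measure $\nu$ has full support. Put
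$$d_J=\begin{pmatrix}J^{-1/2}&0\\0&J^{1/2}\end{pmatrix},\qquad u_\varphi=\begin{pmatrix}1&0\\ \varphi&1\end{pmatrix}.$$
We use the equidistribution of expanding horocycles [6, 9]: for every $\Lambda_0\in\mathcal L$, every bounded interval $I$ of positive length and every bounded continuous $f$ on $\mathcal L$,
$$\lim_{J\to\infty}\frac1{|I|}\int_If(d_Ju_\varphi\Lambda_0)\,d\varphi=\int f\,d\nu. \tag{5}$$
Consequently, if $f$ is bounded and lower semicontinuous, the lower limit of these averages is at least $\int f\,d\nu$.

**Lemma 3.2 (Value of a stripe).** *There is a continuous function $g:(0,\infty)^2\to[0,\infty)$, nondecreasing in each variable and homogeneous of degree one, with the following property. Set $v(Q):=D^2g(a,b)$ for a stripe of dimensions $(D,a,b)$. If stripes $Q_i$ converge to a stripe $Q$, $\Lambda_i\to\Lambda_0$ in $\mathcal L$, $\delta_i\to0$ and $z_i\in\mathbb R^2$, then*
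$$V(Q_i,\delta_i\Lambda_i+z_i)\to v(Q).$$

*Proof.* Let $W(Q,\Lambda):=\inf_zV(Q,\Lambda+z)$. This function is bounded by (2), superadditive over disjoint stripes, and satisfies (4) with the linear part of $A$ acting on $\Lambda$. It is lower semicontinuous in $\Lambda$. Indeed, $z$ may be restricted to a bounded set, and a packing in the open set $Q$ survives small perturbations of $(\Lambda,z)$.

For a stripe with $a\ne b$, define
$$e(Q,\ell):=\int W(Q,\ell\Lambda)\,d\nu(\Lambda),\qquad v(Q):=\sup_{\ell>0}e(Q,\ell).$$
By (4) and the invariance of $\nu$, we have $v(AQ)=\alpha^2t\,v(Q)$. Hence $v(Q)=D^2g(a,b)$ with $g$ homogeneous of degree one. By inclusion, $g$ is nondecreasing. These two properties imply that $g$ is continuous and extends continuously to $a=b$.

*Step 1: if $a\neq b$, then $\liminf_{\delta\to0}W(Q,\delta\Lambda_0)\ge v(Q)$ for every $\Lambda_0\in\mathcal L$.*

After a shear and a translation, we may assume that $Q=\{0<x<D,\ 0<y<h(x)\}$, where $h$ is affine with slope $h'\ne0$. For $J>1$ and $0\le\xi\le1-1/J$, let $A_\xi(x,y)=(x,\ \xi h(x)+y/J)$. The slices $A_\xi Q$ lie in $Q$, and they are disjoint when $\xi$ runs through a coset of $J^{-1}\mathbb Z$. Averaging over cosets and using (4), we get
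$$W(Q,\delta\Lambda_0)\ge J\int_0^{1-1/J}W(A_\xi Q,\delta\Lambda_0)\,d\xi=\int_0^{1-1/J}W\big(Q,\ \delta\sqrt J\,d_Ju_{-\xi h'}\Lambda_0\big)\,d\xi .$$
Fix $\ell>0$ and take $J=(\ell/\delta)^2$. By (5), the lower limit as $\delta\to0$ is at least $e(Q,\ell)$. Now take the supremum over $\ell$.

*Step 2: if $a\ne b$ and $Q'$ is a stripe with closure in $Q$, then for every $\Lambda_0\in\mathcal L$,*
$$e':=\limsup_{\delta\to0}\ \sup_zV(Q',\delta\Lambda_0+z)\le v(Q).$$

Choose $\delta_i\to0$ and corresponding packings in $Q'$ whose values tend to $e'$. Fix $\gamma>0$. If $B\in{\rm SL}_2(\mathbb R)$ is close enough to the identity, then $BQ'$ has closure in $Q$, and applying $B$ changes the value of each of these packings by at most $\gamma$. A further translation of length $O(\delta_i)$ moves the packing to any prescribed translate of $\delta_iB\Lambda_0$. Therefore
$$\liminf_iW(Q,\delta_i\Lambda)\ge e'-\gamma$$
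for all $\Lambda$ in a neighborhood $\mathcal U$ of $\Lambda_0$. Outside $\mathcal U$ we use Step 1. Fatou's lemma gives
$$v(Q)\ge\liminf_ie(Q,\delta_i)\ge\nu(\mathcal U)(e'-\gamma)+(1-\nu(\mathcal U))\,v(Q).$$
Since $\nu(\mathcal U)>0$, we obtain $e'-\gamma\le v(Q)$.

*Step 3: conclusion.* Write $\Lambda_i=B_i\Lambda_0$ with $B_i$ tending to the identity. Applying $B_i^{-1}$ changes the value of a packing in $Q_i$ by $o(1)$. For large $i$, the set $B_i^{-1}Q_i$ lies between two fixed stripes with unequal sides, which can be chosen arbitrarily close to $Q$. The claim follows from Steps 1 and 2 and the continuity of $g$. ∎

The function $v$ inherits superadditivity over disjoint stripes and the bound $v(Q)\le2D|Q|$. Define
$$\kappa:=g(1,1),$$
the value of the unit square. Then $\kappa\le2$. Filling each row of the integer lattice with two fans based at opposite corners shows that $\kappa\ge1$.

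The lattices $\Lambda_{m,n}$ degenerate when $m/n\to0$, so Lemma 3.2 does not apply to them directly. It does apply inside tilted stripes of thickness about $m/n$.

**Lemma 3.3 (Thin tilted stripes).** *For all $\theta,\varepsilon>0$ there is $m_0$ such that the following holds for $n\ge m\ge m_0$. Let $Q$ be a stripe with $D$, $an/m$ and $bn/m$ in $[\theta,1/\theta]$. Suppose its closure contains a segment of width at least $\theta$ and slope $\varphi$, with $|\varphi|\in[\theta,1/\theta]$. Then*
$$|V(Q,\Lambda_{m,n})-v(Q)|\le\varepsilon|Q|.$$

*Proof.* Apply $A(x,y)=(x,\ (y-\varphi x)n/m)$, which multiplies $V$, $v$ and area by $n/m$. The stripe $AQ$ has dimensions in $[\theta,1/\theta]$, and its closure contains a horizontal segment of width $\theta$. Up to translation, it therefore belongs to a compact family of stripes depending only on $\theta$.

We have $A\Lambda_{m,n}=m^{-1}\Lambda'$ with $\Lambda'\in\mathcal L$. The lattice $\Lambda'$ contains the primitive vector $(m/n,-\varphi)$, whose length lies in $[\theta,1+1/\theta]$. Every vector of $\Lambda'$ not parallel to it has length at least $(1+1/\theta)^{-1}$. By Mahler's criterion, $\Lambda'$ lies in a compact subset of $\mathcal L$ depending only on $\theta$. On these compact families the convergence in Lemma 3.2 is uniform, and we apply it with $\delta=1/m$. ∎

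### 3.2 Decomposition of a packing into stripes

The *spine* of a triangle $T$ is a side joining a leftmost vertex to a rightmost one, with ties broken arbitrarily. We identify a spine with the affine function $s$ whose graph contains it. The *range* of a spine, triangle or stripe is its projection onto the horizontal axis.

Spines in a packing do not cross, so the difference of two spines does not change sign on their common range. Also, a triangle of width at least $\varepsilon$ lies within vertical distance $1/(\varepsilon mn)$ of its spine.

Let $0<\varepsilon\le1/100$, let $Q\subset\mathbb U$ be a stripe of dimensions $(D,a,b)$, and put $S=a+b$. We say that $Q$ *$\varepsilon$-carries* a triangle $T\subset\mathbb U$ with spine $s$ if:

- the range of $T$ lies within distance $\varepsilon D$ of the range of $Q$;
- over the range of $Q$, the graph of $s$ lies within vertical distance $\varepsilon S$ of $Q$;
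- $T$ lies within vertical distance $\varepsilon S$ of the graph of $s$.

**Lemma 3.4 (Enclosing stripes).** *The triangles $\varepsilon$-carried by $Q$ lie in a stripe of dimensions*
$$\big((1+4\varepsilon)D,\ a+10\varepsilon S,\ b+10\varepsilon S\big).$$
*Those whose spines have absolute slope at most $\varepsilon S/2$ lie in an open rectangle of width $(1+4\varepsilon)D$ and height $\min\{a,b\}+10\varepsilon S$. Either enclosing stripe $Q^+$ satisfies*
$$|Q^+|\le2|Q|,\qquad v(Q^+)\le v(Q)+320\varepsilon|Q|.$$

*Proof.* At the two ends of $Q$, the heights of the spines lie in intervals of lengths $a+2\varepsilon S$ and $b+2\varepsilon S$. Extrapolating linearly by $2\varepsilon D$ on each side gives intervals of lengths at most $a+5\varepsilon S$ and $b+5\varepsilon S$. The triangles add at most $2\varepsilon S$. This proves the first claim. For the second, start from the shorter side of $Q$ and use the bound on the slopes. The area bound is immediate.

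Put $\gamma=10\varepsilon$. Removing a piece of width $\gamma D$ from each end of $Q$ leaves a stripe of width $(1-2\gamma)D$, with sides at least $(1-2\gamma)(a+\gamma S)$ and $(1-2\gamma)(b+\gamma S)$. Hence
$$v(Q)\ge(1-2\gamma)^3(1+\gamma)^{-2}v(Q^+)\ge(1-8\gamma)v(Q^+).$$
Since $v(Q^+)\le2(1+4\varepsilon)^2(1+20\varepsilon)|Q|\le4|Q|$, the last claim follows. ∎

In the next lemma the scale $\rho_0$ is arbitrary, and $\theta$ does not depend on it. We will use it both at a macroscopic scale and at scale $m/n$.

**Lemma 3.5 (Decomposition into stripes).** *For every $0<\varepsilon\le1/100$ there is $\theta=\theta(\varepsilon)\in(0,\varepsilon)$ with the following property. Suppose that $0<\rho_0\le1$ and $mn\rho_0\ge\theta^{-2}$. Let $\mathcal P$ be a packing in a convex set $K\subset\mathbb U$, all of whose triangles have width at least $\varepsilon$. Then there are finitely many disjoint nonempty subfamilies $\mathcal P_j\subset\mathcal P$ and pairwise disjoint stripes $Q_j\subset K$ such that:*

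*(i) $X(\mathcal P)\le\sum_jX(\mathcal P_j)+3\varepsilon$;*

*(ii) $Q_j$ $\varepsilon$-carries the triangles of $\mathcal P_j$ and meets no triangle of $\mathcal P_i$ for $i\ne j$;*

*(iii) $Q_j$ has width at least $\varepsilon/2$ and sides in $[\theta\rho_0,\rho_0]$.*

*Proof.* Set
$$k=\lceil16/\varepsilon^2\rceil,\qquad\zeta=\varepsilon/k^4,\qquad J=\lceil k/\varepsilon\rceil,\qquad\theta=\zeta^{4J}.$$
For spines $s,s'$, let $d(s,s')=\max_{[0,1]}|s-s'|$.

*Step 1: choice of scale.* A spine *covers* $i\in\{1,\dots,k-1\}$ if its range contains $[(i-1)/k,(i+1)/k]$. Let $C_r(s)$ be the set of indices covered by some spine $t$ of $\mathcal P$ with $d(s,t)\le r$. This set is monotone in $r$, so it changes at most $k$ times along the radii $\zeta^{4j}\rho_0$, $0\le j\le J$.

Since $X(\mathcal P)\le2$, there are consecutive radii $R$ and $r=\zeta^4R$ such that the triangles with $C_r(s)\ne C_R(s)$ have total value at most $2k/J\le2\varepsilon$. Call the other triangles, and their spines, *regular*. Put $\rho=\zeta R$, so that $r=\zeta^3\rho$. Every triangle lies within vertical distance $1/(\varepsilon mn)\le\theta\rho_0\le r$ of its spine.

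Let $\{i_1,\dots,i_2\}$ be the maximal run of consecutive elements of $C_r(s)$ that contains the indices covered by $s$ itself, and set $I(s)=[i_1/k,i_2/k]$. The range of $s$ lies within distance $2/k$ of $I(s)$. We record three facts.

**(A)** For each $x\in I(s)$ there is a spine $t$ with $d(s,t)\le r$ whose range contains $[x-\frac1{2k},x+\frac1{2k}]$. To see this, use the index nearest to $kx$.

**(B)** If $x\in I(s)\cap I(s')$, then
$$d(s,s')\le3k|s(x)-s'(x)|+8kr.$$
Indeed, take $t,t'$ from (A). The affine function $t-t'$ does not change sign on $[x-\frac1{2k},x+\frac1{2k}]$, so its absolute slope is at most $2k|t(x)-t'(x)|$. The inequality follows. In particular, if $I(s)=I(s')=I$ and $s\ge s'$ at one point of $I$, then $s\ge s'-8kr$ throughout $I$.

**(C)** If $s,s'$ are regular and $d(s,s')\le R/2$, then $I(s)$ and $I(s')$ are equal or disjoint. Indeed, $C_r(s')\subset C_R(s)=C_r(s)$, and the reverse inclusion holds by symmetry.

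*Step 2: groups.* Let $x_I$ be the midpoint of $I$. Partition the regular triangles into groups according to the interval $I=I(s)$ and the integer $\lfloor s(x_I)/\rho\rfloor$. By (A), $s(x_I)\in[-r,1+r]$, so there are at most $3k^2/\rho$ groups. In each group, let $s_-$ and $s_+$ be spines of minimum and maximum height at $x_I$.

Discard a group if $s_+(x_I)-s_-(x_I)<\zeta\rho$. By (B), its triangles lie within vertical distance $5k\zeta\rho$ of the graph of $s_-$, so by (2) their value is at most $20k\zeta\rho$. The total value discarded here is at most $60k^3\zeta\le\varepsilon$. The remaining groups are the $\mathcal P_j$, and (i) holds.

*Step 3: stripes.* For a remaining group, (B) gives
$$\frac{\zeta\rho}{4k}\le s_+-s_-\le4k\rho\qquad\text{on }I.$$
Let $I^\circ$ be the open interval obtained by removing length $2/k$ from each end of $I$, and define
$$Q=\{(x,y):\ x\in I^\circ,\ s_-(x)+10kr<y<s_+(x)-10kr\}.$$
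Its width is at least $\varepsilon-8/k\ge\varepsilon/2$. Its sides lie in $[\zeta\rho/(5k),4k\rho]\subset[\theta\rho_0,\rho_0]$. This proves (iii). By (A), each point of $Q$ lies vertically between points of two spines, so $Q\subset K$.

Each triangle of the group extends at most $4/k\le\varepsilon D$ beyond $I^\circ$. By (B), its spine stays within $18kr$ of $Q$ over $I^\circ$. Since $18kr\le\varepsilon S$, the stripe $Q$ $\varepsilon$-carries the group.

*Step 4: separation.* Suppose that a regular triangle with spine $s'$ contains a point $(x,y)\in Q$. Then
$$s_-(x)+9kr<s'(x)<s_+(x)-9kr. \tag{6}$$
Let $t_\pm$ be the spines given by (A) for $s_\pm$ at $x$. The range of $s'$ contains an interval of length $1/(2k)$ with endpoint $x$. On that interval $s'$ stays between $t_-$ and $t_+$, so $0\le s'-t_-\le5k\rho$ there. Consequently,
$$d(s',s_-)\le16k^2\rho\le R/2.$$
The interval $I(s')$ contains a point within $2/k$ of $x$, so it meets $I$. By (C), $I(s')=I$. By (6) and (B), the graph of $s'$ meets neither $s_-$ nor $s_+$ over $I$. Thus $s'(x_I)$ lies between $s_-(x_I)$ and $s_+(x_I)$, and the triangle belongs to the group. This completes (ii).

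Finally, suppose the stripes of two different groups share a point $(x,y)$, and denote the data of the second group by primes. Then $|s_-(x)-s'_-(x)|\le4k\rho$. By (B), $d(s_-,s'_-)\le R/2$, and by (C), $I=I'$. We may therefore assume that $s_+(x_I)<s'_-(x_I)$. Then $s_+\le s'_-+8kr$ on $I$, which contradicts $s'_-(x)+10kr<y<s_+(x)-10kr$. ∎

We can now compare packings of $\Lambda_{m,n}$ with $v$ on macroscopic stripes, uniformly in the aspect ratio.

**Proposition 3.6 (Packings of macroscopic stripes).** *For all $\theta,\varepsilon>0$ there is $m_0$ such that, for $n\ge m\ge m_0$:*

*(i) every stripe $Q\subset\mathbb U$ whose dimensions are all at least $\theta$ contains a packing of value at least $v(Q)-\varepsilon$;*

*(ii) for every stripe $Q$, a packing in $Q\cap\mathbb U$ whose spines all have absolute slope at least $\theta$ has value at most $v(Q)+\varepsilon$;*

*(iii) if $Q$ is an open rectangle with width and height in $[\theta,2]$, every packing in $Q$ has value at most $v(Q)+\varepsilon$.*

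*Proof.* (i) By compactness and the continuity of $v$, it suffices to treat one fixed stripe with $a\ne b$. Fix a large integer $N$ and put $J=N\lceil n/m\rceil$. Divide both vertical sides into $J$ equal parts and join corresponding points. This cuts $Q$ into $J$ slices, each with $v$-value $v(Q)/J$.

The slopes of their lower boundaries form an arithmetic progression with step $(b-a)/(DJ)$. For any $\eta>0$, the fraction with absolute slope below $\eta$ is at most $2\eta D/|b-a|+1/N$. Lemma 3.3 applies to all the other slices, with parameters independent of $m,n$. Choose $\eta$ small, then $N$ large, and then $m_0$ large.

(ii) Fix a small $\varepsilon'>0$. Discard the triangles of width less than $\varepsilon'$, whose total value is at most $2\varepsilon'$. The remaining spines have absolute slopes in $[\theta,1/\varepsilon']$.

Apply Lemma 3.5 with parameter $\varepsilon'$, with $K=Q\cap\mathbb U$ and with $\rho_0=m/n$. This is allowed for large $m$, because $mn\rho_0=m^2$. Lemma 3.3 applies to each enclosing stripe $Q_j^+$ given by the first claim of Lemma 3.4. Hence, for large $m$,
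$$X(\mathcal P_j)\le v(Q_j^+)+\varepsilon'|Q_j^+|\le v(Q_j)+322\varepsilon'|Q_j|.$$
The $Q_j$ are disjoint and contained in $Q\cap\mathbb U$. Summing and using superadditivity shows that the original packing has value at most $v(Q)+327\varepsilon'$.

(iii) Let $Q$ have width $D$ and height $a$. In integer coordinates, the packing lies in a lattice rectangle of width $n'\in[Dn,Dn+2]$ and height $m'\le am+2$. Fix a large integer $N$, and stack $\lfloor Nn'/m'\rfloor$ vertical translates of the packing in a rectangle of width $n'$ and height $Nn'$.

By Lemma 3.2 applied to $\mathbb Z^2$, the triangles in this stack have total width at most $(\kappa N+o(1))n'^3$. The ratio $n'/m'$ is bounded below in terms of $\theta$. Taking first $N$ and then $m$ large, one copy therefore has total width at most $(\kappa+\varepsilon')n'^2m'$, for any prescribed $\varepsilon'>0$. Divide by $mn^2$ and use $v(Q)=\kappa D^2a$. ∎

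### 3.3 Reference path and absence of deep cycles

We need one fact about flips [2, Sections 2 and 3]. Any family of noncrossing primitive lattice edges extends to a triangulation, and any two extensions are connected by flips of the other edges.

It follows that every packing in $\mathbb U$ extends to a triangulation. Moreover, extensions of two packings $\mathcal P,\mathcal P'$ can be joined by a path that keeps all triangles of $\mathcal P\cap\mathcal P'$. Along this path,
$$X\ge X(\mathcal P\cap\mathcal P'). \tag{7}$$
It is thus enough to construct a sequence of packings whose consecutive intersections have large value.

**Proposition 3.7 (Reference path).** *For every $\varepsilon>0$ there is $m_0$ such that, for $n\ge m\ge m_0$, there is $\sigma_{\rm ref}\in\Omega$ that can be reached from every $\sigma\in\Omega$ by a path along which $X\ge X(\sigma)-\varepsilon$.*

*Proof.* We assume that $1/\varepsilon\ge100$ is an integer and prove the claim with $O(\varepsilon)$ in place of $\varepsilon$, where implicit constants are absolute. Every lower bound required on $m$ will depend only on $\varepsilon$.

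Divide $\mathbb U$ into $1/\varepsilon$ horizontal *bands* of height $\varepsilon$. By Proposition 3.6(i), we can fix a packing of value at least $(\kappa-\varepsilon)\varepsilon$ in each band. Let $\sigma_{\rm ref}$ be a triangulation extending their union. The path from $\sigma$ is produced by the following energy reduction algorithm.

*Stage 1: selection of the stripes.* Take $\theta=\theta(\varepsilon)$ from Lemma 3.5, and define
$$\eta_0=1,\qquad\eta_{i+1}=\varepsilon^2\theta\eta_i/20.$$
Discard the triangles of $\sigma$ of width less than $\varepsilon$. For some $0\le i<1/\varepsilon$, the remaining triangles whose spines have absolute slope in $[\eta_{i+1},\eta_i)$ have value at most $2\varepsilon$. Discard these too. Call a surviving triangle *flat* if its absolute slope is below $\eta_{i+1}$, and *steep* otherwise.

Apply Lemma 3.5 to the survivors with $K=\mathbb U$ and $\rho_0=\varepsilon\eta_i/20$. We obtain groups $\mathcal P_j$ and stripes $Q_j$ with
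$$\sum_jX(\mathcal P_j)\ge X(\sigma)-7\varepsilon,\qquad|Q_j|\le\varepsilon.$$
The dimensions of the $Q_j$, and hence their areas, are bounded below in terms of $\varepsilon$ alone.

Two spines in one group differ by at most $2\rho_0$ at both ends of its stripe. Their slopes therefore differ by at most $8\rho_0/\varepsilon<\eta_i-\eta_{i+1}$. So each group is entirely flat or entirely steep.

For a steep group, use the enclosing stripe from Lemma 3.4 and Proposition 3.6(ii). For a flat group, we have $\eta_{i+1}=\varepsilon\theta\rho_0\le\varepsilon S/2$, so we can use the enclosing rectangle and Proposition 3.6(iii). In both cases, for large $m$,
$$X(\mathcal P_j)\le v(Q_j)+321\varepsilon|Q_j|. \tag{8}$$

Let $Q_j^\circ$ be the image of $Q_j$ under the homothety of ratio $1-\varepsilon$ about its centroid. Then $v(Q_j^\circ)=(1-\varepsilon)^3v(Q_j)$. By (8) and superadditivity,
$$X(\sigma)-O(\varepsilon)\le M:=\sum_jv(Q_j^\circ)\le\kappa. \tag{9}$$
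There is also $\delta=\delta(\varepsilon)\in(0,\varepsilon)$ such that the closed $\delta$-neighborhood of each $Q_j^\circ$ lies in $Q_j$.

For $t\in[\varepsilon,1]$, let $A_t(x,y)=(x,ty)$. By Proposition 3.6(i) and the homogeneity of $g$, for large $m$ each stripe $A_tQ_j^\circ$ contains a packing $\mathcal F_j(t)$ with
$$X(\mathcal F_j(t))\ge t\,v(Q_j^\circ)-\varepsilon|Q_j|. \tag{10}$$

*Stage 2: refilling the stripes.* Starting from $\bigcup_j\mathcal P_j\subset\sigma$, replace $\mathcal P_j$ by $\mathcal F_j(1)$, one index at a time. Each intermediate family is a packing, by Lemma 3.5(ii) and the disjointness of the stripes.

By (8) and (10), replacing the $j$-th group decreases the value by at most $O(\varepsilon)|Q_j|$. These losses sum to $O(\varepsilon)$. The intersection of two consecutive packings omits only one group, whose value is $O(\varepsilon)$ by (8). All these intersections therefore have value at least $X(\sigma)-O(\varepsilon)$.

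*Stage 3: compression.* Decrease $t$ from $1$ to $\varepsilon$ in finitely many steps $t\to t'$ with $1-\delta\le t'/t<1$. At level $t$, the packing consists of all the $\mathcal F_j(t)$, together with the fixed fillings of all bands lying above height $t$.

To pass from $t$ to $t'$, replace $\mathcal F_j(t)$ by $\mathcal F_j(t')$, one index at a time. Then fill any band that now lies above height $t'$. By the choice of $\delta$, both $A_tQ_j^\circ$ and $A_{t'}Q_j^\circ$ lie in $A_tQ_j$. The stripes $A_tQ_j$ are disjoint and lie below height $t$, so every intermediate family is a packing.

The intersection of two consecutive packings contains the fillings of the bands above height $t$ and of all but at most one of the stripes. Since $v(Q_j^\circ)\le2\varepsilon$, its value is, by (9) and (10), at least
$$t'M+(1-t)\kappa-O(\varepsilon)\ \ge\ M-O(\varepsilon)\ \ge\ X(\sigma)-O(\varepsilon).$$
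The errors do not accumulate, because (10) holds afresh at every level.

At $t=\varepsilon$, only the lowest band lacks its fixed filling. Replace its contents by that filling. The other bands have total value at least $(1-\varepsilon)(\kappa-\varepsilon)\ge X(\sigma)-O(\varepsilon)$.

Extend each packing in the sequence to a triangulation, choosing $\sigma$ for the first and $\sigma_{\rm ref}$ for the last. The required path is given by (7). ∎

### 3.4 Proof of Theorem 3.1

(i) Proposition 3.6(i), applied to the open unit square, and Proposition 3.6(iii), applied to slightly larger squares, show that $\max_\sigma X(\sigma)\to\kappa$ as $m\to\infty$, uniformly in $n\ge m$. The claim follows from (3).

(ii) By (3), every triangulation $\sigma'$ on the path of Proposition 3.7 satisfies
$$|\sigma'|\ge m+n+mn^2(X(\sigma)-\varepsilon)\ge|\sigma|-2m^2n-\varepsilon mn^2.$$

(iii) Join any two triangulations through $\sigma_{\rm ref}$ and apply (ii) to both halves of the path. ∎

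## 4 Proofs of the main results

### 4.1 From energy barriers to mixing and hitting times

The following is the classical canonical path estimate in terms of the depth of the landscape [7]. We include the argument to keep track of the dependence on $|\Omega|$. Let $\pi_*=\min_\sigma\pi(\sigma)$.

**Proposition 4.1 (Barrier bound).** *Let $t_*=\lceil2E|\Omega|^3\lambda^\Gamma\log(2/\pi_*)\rceil$. Then $T_{\rm mix}\le t_*$, and $\mathbb E\,\tau^\sigma_\eta\le2|\Omega|t_*$ for every $\sigma$ and every stable configuration $\eta$.*

*Proof.* Let $P$ be the transition matrix. For each pair $\sigma,\sigma'$, choose a simple path of height $\Phi(\sigma,\sigma')$. Every transition $(\xi,\xi')$ on it satisfies
$$\pi(\xi)P(\xi,\xi')\ge\frac{\min\{\pi(\xi),\pi(\xi')\}}{2E}\ge\frac{\lambda^{-\Gamma}\pi(\sigma)\pi(\sigma')}{2E}.$$
There are at most $|\Omega|^2$ paths, each of length at most $|\Omega|$. The canonical path bound [10, Chapter 13] gives a spectral gap of at least $(2E|\Omega|^3\lambda^\Gamma)^{-1}$.

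The midpoints of the edges are the same for all triangulations [2], and the update at each midpoint is an orthogonal projection in $L^2(\pi)$. Hence $P$ has no negative eigenvalues. The spectral decomposition [10, Chapter 12] then gives
$$\left|\frac{P^{t_*}(\sigma,\eta)}{\pi(\eta)}-1\right|\le\frac12\qquad\text{for all }\sigma,\eta\in\Omega.$$
This proves the mixing bound. If $\eta$ is stable, then $\pi(\eta)\ge1/|\Omega|$. Each block of $t_*$ steps thus ends at $\eta$ with probability at least $1/(2|\Omega|)$, whatever its initial state, which proves the hitting bound. ∎

### 4.2 Proofs of Theorem 2.1 and Corollary 2.2

Anclin's bound [1] states that $|\Omega|\le8^{mn}$. Together with (2) and (3), it gives $\log(1/\pi_*)=O_\lambda(n^3)$. By Proposition 4.1, the mixing time and the expected hitting times of stable configurations are therefore at most $\lambda^\Gamma e^{O_\lambda(mn)}$.

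Apply Theorem 3.1(iii) with $\varepsilon/2$. For large $n$, the factor $e^{O_\lambda(mn)}$ is at most $\lambda^{\varepsilon mn^2/2}$. This proves Theorem 2.1.

If $m\to\infty$ and $m/n\to0$, Theorem 2.1 gives $\log T_{\rm mix}=o(mn^2)$. If $m$ is merely unbounded, the same conclusion holds along a subsequence, so (1) fails. If $m$ is bounded, (1) follows from the lower bound $\exp(\Omega(n^2/m))$, valid for $n>m^2$ [2, Theorem 6.2]. This proves Corollary 2.2. ∎

## References

[1] E. E. Anclin. An upper bound for the number of planar lattice triangulations. *J. Combin. Theory Ser. A* 103 (2003).

[2] P. Caputo, F. Martinelli, A. Sinclair and A. Stauffer. Random lattice triangulations: structure and algorithms. *Ann. Appl. Probab.* 25 (2015), 1650–1685.

[3] P. Caputo, F. Martinelli, A. Sinclair and A. Stauffer. Dynamics of lattice triangulations on thin rectangles. *Electron. J. Probab.* 21 (2016).

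[4] N. D. Elkies and C. T. McMullen. Gaps in $\sqrt n$ mod 1 and ergodic theory. *Duke Math. J.* 123 (2004).

[5] D. Eppstein. Happy endings for flip graphs. *J. Comput. Geom.* 1 (2010).

[6] A. Eskin and C. McMullen. Mixing, counting, and equidistribution in Lie groups. *Duke Math. J.* 71 (1993).

[7] R. Holley and D. Stroock. Simulated annealing via Sobolev inequalities. *Comm. Math. Phys.* 115 (1988).

[8] V. Kaibel and G. M. Ziegler. Counting lattice triangulations. In *Surveys in Combinatorics 2003*, Cambridge University Press.

[9] D. Y. Kleinbock and G. A. Margulis. Bounded orbits of nonquasiunipotent flows on homogeneous spaces. *Amer. Math. Soc. Transl. Ser. 2* 171 (1996).

[10] D. A. Levin, Y. Peres and E. L. Wilmer. *Markov Chains and Mixing Times*. American Mathematical Society, 2009.

[11] F. Manzo, F. R. Nardi, E. Olivieri and E. Scoppola. On the essential features of metastability: tunnelling time and critical configurations. *J. Stat. Phys.* 115 (2004).

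[12] J. Marklof and A. Strömbergsson. The distribution of free path lengths in the periodic Lorentz gas and related lattice point problems. *Ann. of Math.* 172 (2010).

[13] F. R. Nardi, A. Zocca and S. C. Borst. Hitting time asymptotics for hard-core interactions on grids. *J. Stat. Phys.* 162 (2016).

[14] A. Stauffer. A Lyapunov function for Glauber dynamics on lattice triangulations. *Probab. Theory Related Fields* 169 (2017), 469–521.

[15] A. Zocca. Tunneling of the hard-core model on finite triangular lattices. arXiv:1701.07004 (2017).
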